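\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\PGL}{\operatorname{PGL}_2(\bR)}

\begin{document}

\title{Symmetric frameworks in non-Euclidean normed planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every non-Euclidean normed plane and every group of linear isometries acting freely on the vertices, the graphs with a symmetrically isostatic placement are characterised by gain-sparsity counts and two explicit families of forbidden subgraphs. For a reflection the action may be arbitrary, and anti-symmetric and ordinary infinitesimal rigidity are characterised as well. A realisation problem of Kitson and Schulze for grid-like reflection frameworks is also solved.
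\end{abstract}

\maketitle

\section{Introduction}

This article concerns symmetric bar-joint frameworks in the plane whose bar lengths are measured in an arbitrary non-Euclidean norm. The starting point is the work of Kitson and Schulze \cite{KS} on \emph{grid-like reflection frameworks}. There the unit ball is a quadrilateral, the symmetry is a reflection preserving each pair of opposite sides, and no vertex is fixed. They showed that a graph has a symmetrically isostatic placement exactly when its signed quotient graph is $(2,2,1)$-gain-tight, and an anti-symmetrically isostatic placement exactly when the quotient is also loopless. They raised the extension to other norms and groups, the characterisation of ordinary infinitesimal rigidity, and the realisation of prescribed edge colourings as further problems.

Our first aim is to treat all norms and all groups. In Section~\ref{s:groups} we show that, for a free action, the natural gain-sparsity count characterises the graphs with a symmetrically isostatic placement, apart from two families of obstructions (Theorem~\ref{t:groups}). These are certain pairs of loops and, in the $\ell^q$ planes only, certain doubled cycles. Neither smoothness nor strict convexity is assumed.

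Our second aim is to complete the theory for a reflection. In Section~\ref{s:refl} both characterisations of \cite{KS} are extended to every non-Euclidean plane, every reflection and every action, free or not. Ordinary infinitesimal rigidity is characterised at the same time, except in the grid-like case (Corollary~\ref{c:refl}).

Our third aim is to settle that case, in which a graph may have symmetrically and anti-symmetrically rigid placements but no rigid one. In Section~\ref{s:grid} we show that, for a free action, every decomposition into a spanning tree and an unbalanced map graph, with loops in their forced colour, is induced by a placement (Theorem~\ref{t:realise}). We then show that infinitesimal rigidity, for any action, is governed by packings of two invariant connected spanning subgraphs (Theorem~\ref{t:grid}).

Several special cases are known. Without symmetry, Theorem~\ref{t:groups} is due to Dewar \cite{D}, following Kitson and Power \cite{KP}. Kitson, Nixon and Schulze \cite{KNS} proved it for the half-turn in the $\ell^\infty$ plane, and Esson, Kastis and Schulze \cite{EKS} for reflectional symmetry in the $\ell^q$ planes with $1<q<\infty$. The latter paper lists the half-turn for $1<q<\infty$, and the quarter-turn for all $q\ne2$, as open. Isostatic symmetric placements for quadrilateral norms were characterised by tree packings in \cite{KS16}. The analogue of Theorem~\ref{t:realise} for two spanning trees is due to Clinch and Kitson \cite{CK}. In the Euclidean plane, doubled cycles occur as obstructions for dihedral groups of order divisible by four \cite{JKT}, and no characterisation is known for these groups. We borrow the use of frameworks with prescribed edge directions from the Euclidean theory \cite{MT,W}.

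\section{Symmetric frameworks in normed planes}\label{s:prelim}

Throughout, $X$ is a two-dimensional real normed space whose norm does not come from an inner product. Its group of linear isometries is finite, and the trivial infinitesimal flexes of a framework are the translations (see \cite{D}). A \emph{direction} is a line through the origin. A vector $z\neq0$, or its direction, is \emph{smooth} if the norm is differentiable at $z$. The derivative is then denoted $\varphi_z$.

All but countably many directions are smooth, $\varphi_z$ is continuous on the smooth vectors, $\varphi_z(z)=\|z\|$, and the norm is the supremum of the $\varphi_z$. Hence there are at least two pairwise non-proportional functionals $\varphi_z$, and at least three unless the unit ball is a quadrilateral. Also, two norms whose derivatives are proportional almost everywhere are themselves proportional, since their logarithms have the same derivative. The word \emph{generic} means outside a suitable null set.

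\subsection{Symmetric flexes and sparsity counts}

Let $\Gamma$ be a group of linear isometries of $X$ which acts by automorphisms on a finite simple graph $G=(V,E)$. We assume that either the action on $V$ is free or $\Gamma$ is generated by one reflection. The quotient graph is $G_0=(V_0,E_0)$, and the space of symmetric placements is
\[P=\{p\in X^V: p_{\gamma v}=\gamma p_v\text{ for all }\gamma\in\Gamma,\ v\in V\}.\]
For each edge orbit $e$ of the complete graph on $V$, choose a representative $vw$ and define $L_e:P\to X$ by $L_ep=p_v-p_w$. This map has rank two unless some reflection in $\Gamma$ preserves $\{v,w\}$. In that case it has rank one and the edge is called \emph{fixed}.

A placement is \emph{well-positioned} if $L_ep$ is smooth for every edge orbit $e$ under consideration. For such a placement to exist, the directions of the fixed edges of $G$ must be smooth, \emph{and we always assume this}. Almost every $p\in P$ is then injective and well-positioned. The \emph{row} of $e$ is the functional $\varphi_{L_ep}\circ L_e$ on $P$, and the symmetric infinitesimal flexes form the common kernel of the rows. The placement is \emph{independent} if it is well-positioned and the rows are linearly independent. It is \emph{symmetrically isostatic} if, in addition, all symmetric flexes are trivial. Independence is an open condition among well-positioned placements, so coincidences between vertices can be removed by a perturbation, and we ignore them.

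Put
\[A_e=\{\lambda L_e:\lambda\in X^*\},\qquad A_F=\sum_{e\in F}A_e,\qquad r(F)=\dim A_F.\]
A set $F$ of edge orbits is \emph{sparse} if $|F'|\le r(F')$ for all $F'\subseteq F$, and \emph{tight} if also $|F|=r(F)$. It is \emph{slack} if $|F'|<r(F')$ for all non-empty $F'\subseteq F$. Sparsity is necessary for independence, because the row of $e$ lies in $A_e$.

The placements annihilated by $A_F$ are those which are constant on each component of the preimage of $F$. Therefore
\begin{equation}\label{e:rank}
r(F)=\sum_K(2n_K+k_K-t_K).
\end{equation}
Here $K$ runs over the components of $F$, and $n_K$ and $k_K$ count its free and its fixed vertex orbits. The number $t_K$ is $2$ if a component of the preimage of $K$ has trivial stabiliser, $1$ if this stabiliser is generated by a reflection, and $0$ otherwise. For a freely acting reflection, sparsity is the $(2,2,1)$-gain-sparsity of \cite{KS}.

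For a free action we fix vertex orbit representatives. An edge from $v$ to $w$ with \emph{gain} $\gamma$ is the orbit with $L_ep=p_v-\gamma p_w$, and a change of representatives is a \emph{switching}. A subgraph of $G_0$ is \emph{balanced} if all its gains can be switched to the identity $I$.

We use the following theorem of Rado \cite{R}. Subspaces $B_1,\dots,B_k$ of a real vector space have linearly independent representatives if and only if any $j$ of them span a space of dimension at least $j$, for all $j$. In that case generic representatives are independent.

\subsection{Reflections}\label{s:omega}

If $X$ has an isometric reflection $\tau$, we take coordinates with $\tau(x,y)=(-x,y)$. The norm is invariant under both changes of sign. For smooth $z=(1,\sigma)$ write $\varphi_z=\alpha x+\beta y$ and put $\omega(\sigma)=\beta/\alpha\in[-\infty,\infty]$. By symmetry and convexity, $\omega$ is odd and non-decreasing. It determines the norm up to a scalar, so it is not linear. Put
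\[m_0=\inf\{\sigma:\omega(\sigma)>0\},\qquad m_1=\sup\{\sigma:\omega(\sigma)<\infty\}.\]
If the unit ball is a quadrilateral then, after scaling the axes, $X$ is $\ell^1$ or $\ell^\infty$. Otherwise $0\le m_0<m_1\le\infty$ and $\omega$ is not constant on $(0,\infty)$.

Suppose $\Gamma=\{I,\tau\}$, and write $-v$ for $\tau v$. A vector $u\in X^V$ is \emph{anti-symmetric} if $u_{-v}=-\tau u_v$ for all $v$. Each flex is the sum of a symmetric and an anti-symmetric flex \cite{KS}. The map $J(x,y)=(y,x)$ carries $P$ onto the space of anti-symmetric vectors. So the anti-symmetric flexes correspond to the common kernel of the functionals $\varphi_{L_ep}JL_e$, and \emph{anti-symmetrically isostatic} is defined using these rows. For a fixed edge this row is zero.

Let $\T$ be one of the sets $\{I\}$, $\{J\}$, $\{I,J\}$. The last two are allowed only if $\Gamma=\{I,\tau\}$, and the last only if the unit ball is not a quadrilateral. A well-positioned placement of $F$ is \emph{$\T$-independent} if, for each $T\in\T$, the functionals $\varphi_{L_ep}TL_e$ with $e\in F$ are linearly independent.

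\subsection{Critical sets}

\begin{lemma}\label{l:slack}
Let $C$ be slack, and let $U\subseteq P^*$ be a subspace with $\dim(U+A_{C'})\ge\dim U+|C'|$ for all $C'\subseteq C$. There is a subspace $S\subseteq P$, on which no non-zero element of $U$ vanishes, such that almost every $p\in S$ is well-positioned on $C$ and, for each $T\in\T$, the functionals $\varphi_{L_ep}TL_e$ with $e\in C$ are independent modulo $U$.
\end{lemma}

\begin{proof}
For generic $\lambda_e\in X^*$ let $S$ be the common kernel of the $\lambda_eL_e$, $e\in C$. By Rado's theorem these functionals are independent modulo $U$, so no non-zero element of $U$ vanishes on $S$. Since $C$ is slack, Rado's condition holds for the family $(A_h)_{h\in C}$ with any one member $A_e$ repeated. Hence $L_e$ does not vanish on $S$. Thus $L_ep$ spans $\ker\lambda_e$ for almost every $p\in S$.

It remains to choose these directions. For each $T$, independence of functionals $\mu_eTL_e$ modulo $U$ is certified by a minor which is a non-zero multilinear form in the $\mu_e$. The product of these minors is homogeneous of degree $|\T|$ in each $\mu_e$. There are more than $|\T|$ pairwise non-proportional functionals $\varphi_z$, so the product is non-zero at some tuple $(\varphi_{z_e})$. By continuity this holds for a set of tuples of directions of positive measure, and we take a generic one.
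\end{proof}

A non-empty tight set is \emph{critical} if all its proper subsets are slack.

\begin{lemma}\label{l:critical}
Suppose that a sparse set $F$ has no $\T$-independent placement, but each proper subset has one. Then $F$ is critical.
\end{lemma}

\begin{proof}
Let $F_1$ be a maximal proper tight subset of $F$, possibly empty, and put $C=F\setminus F_1$. Suppose $C$ is slack, and apply Lemma~\ref{l:slack} with $U=A_{F_1}$. The $\T$-independence of $F_1$ holds on a set of positive measure and depends only on $(L_ep)_{e\in F_1}$. Every value of this tuple is attained on $S$. So some $p\in S$ is $\T$-independent for $F$, a contradiction.

Thus $C$ has a non-empty tight subset. Its union with $F_1$ is tight, and so equals $F$. Hence $F$ and $C$ are tight and $A_F=A_{F_1}\oplus A_C$. The edge vectors of $F_1$ and of $C$ can therefore be prescribed separately. This gives a $\T$-independent placement of $F$ unless $F_1$ is empty, in which case $F$ is critical.
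\end{proof}

Let $F$ be critical with $|F|\ge3$. Then $F$ is connected and has no fixed edge, and $A_e\ne A_f$ for distinct $e,f\in F$. If a subset of $F$ has edges at a free vertex orbit, then deleting them lowers $r$ by at least two, as is seen by moving that orbit alone. For a fixed vertex the drop is at least one. Consequently every free vertex orbit of $F$ meets at least three edges, and every fixed vertex at least two.

\section{Frameworks with an arbitrary symmetry group}\label{s:groups}

In this section $\Gamma$ acts freely on $V$ and $\T=\{I\}$.

\subsection{Obstructions}

Let $\tau$ be a reflection with $\pm\tau\in\Gamma$, and let $n\ge2$. A \emph{twisted double cycle} for $\tau$ has vertices $v_1,\dots,v_n$ and, after switching, edges with gains $I$ and $\tau$ from $v_i$ to $v_{i+1}$ for $i<n$, and edges with gains $-I$ and $-\tau$ from $v_n$ to $v_1$.

\begin{definition}
An \emph{obstruction} is a subgraph of $G_0$ of one of two kinds.
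\begin{enumerate}[label=(O\arabic*)]
\item Two loops at one vertex whose gains are rotations $\gamma,\gamma'$ for which $(I-\gamma)(I-\gamma')^{-1}$ is a scalar multiple of an isometry of $X$.
\item A twisted double cycle for $\tau$, where in suitable coordinates $X=\ell^q$ and $\tau(x,y)=(-x,y)$, and where $n=2$, or $q=1$, or $q=\infty$ and $n$ is even.
\end{enumerate}
\end{definition}

For example, $K_5$ with five-fold rotational symmetry gives (O1).

\begin{lemma}\label{l:obs}
A pair of loops at one vertex with rotation gains, or a twisted double cycle in $\ell^q$ for $\tau(x,y)=(-x,y)$ with $n=2$ or $q\in\{1,\infty\}$, has an independent placement if and only if it is not an obstruction.
\end{lemma}

\begin{proof}
The rows of the loops are the derivatives of the norms $\|(I-\gamma)z\|$ and $\|(I-\gamma')z\|$. They are always dependent if and only if these norms are proportional.

For the double cycle, put $\eta_i=y_i-y_{i+1}$ for $i<n$ and $\eta_n=y_n+y_1$. The $x_i$ and $\eta_i$ are coordinates, and the $i$th pair of edge vectors is $(x_i\pm x_{i+1},\eta_i)$, with indices modulo $n$. If $n=2$ and $q<\infty$, the two pairs have the same sum of $q$th powers of lengths, so the rows are dependent. If $q=1$, the lengths in the $i$th pair differ by $2\min(|x_i|,|x_{i+1}|)$. Locally these $n$ differences do not involve the $x_i$ of largest modulus, so the rows are dependent.

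Let $q=\infty$. For the rank to be $2n$, exactly one edge of each pair must have row $\pm\eta_i$. The other then has length $|x_i|+|x_{i+1}|$. These $n$ functions have independent derivatives if and only if $n$ is odd, and the situation occurs at $x_i=\eta_i=1$.
\end{proof}

\subsection{Critical sets with no independent placement}

Throughout this subsection $F$ is a critical set with $|F|\geq 3$ which has no independent placement. We work modulo the placements annihilated by $A_F$, in a space of dimension $|F|$. Let $D$ be the determinant of the functionals $\lambda_eL_e$, $e\in F$, regarded as a multilinear form in the $\lambda_e\in X^*$. By Rado's theorem, $D$ remains non-zero when any one $\lambda_e\neq0$ is prescribed.

Fix distinct $e,f\in F$ and put $C=F\setminus\{e,f\}$. A pair $(\lambda,\lambda')$ of non-zero functionals \emph{annihilates} $(e,f)$ if $D=0$ whenever $\lambda_e=\lambda$ and $\lambda_f=\lambda'$. Rado's theorem then gives a \emph{witness}, that is, a set $W\subseteq C$ with
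\begin{equation}\label{e:witness}
\dim\bigl(A_W+\langle\lambda L_e,\lambda'L_f\rangle\bigr)\le|W|+1.
\end{equation}
Either $W$ is empty and $\lambda L_e,\lambda'L_f$ are proportional, or $r(W)=|W|+1$ and both lie in $A_W$.

For a tuple $d=(d_h)_{h\in C}$ of directions let $S_d=\{p:L_hp\in d_h\text{ for all }h\in C\}$. Call $d$ \emph{regular} if $L_e$ and $L_f$ both map $S_d$ isomorphically onto $X$. This is the non-vanishing of two determinants which are multilinear in $d$. They are not identically zero, by Rado's theorem, since $C\cup\{e\}$ and $C\cup\{f\}$ are slack. As in Lemma~\ref{l:slack}, no $L_h$ vanishes on $S_d$ for generic $d$.

For regular $d$, the map $L_e(L_f|_{S_d})^{-1}$ induces a projective transformation $M_d$ of the circle of directions, which depends rationally on $d$. Thus $(\lambda,\lambda')$ annihilates $(e,f)$ if and only if $M_d(\ker\lambda')=\ker\lambda$ for all regular $d$. \emph{The map $d\mapsto M_d$ is not constant.} Otherwise, for some invertible $M$, we would have $\det(L_ep,ML_fp)=0$ on an open set, and hence for all $p$. By unique factorisation $L_e$ and $ML_f$ would be proportional, and so $A_e=A_f$.

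\begin{lemma}\label{l:lq}
If the unit ball is not a quadrilateral, then in suitable coordinates $X=\ell^q$ with $1<q<\infty$. For each pair $e,f$, the maps $M_d$ permute the two axes in a way that does not depend on $d$.
\end{lemma}

\begin{proof}
For a smooth direction $\delta=\bR z$ let $g(\delta)=\ker\varphi_z$. Since $g$ takes at least three values, the degree argument in Lemma~\ref{l:slack} gives a set $\Omega$ of generic tuples $d$, of positive measure, for which $g(d)$ is also regular. Let $d\in\Omega$. For all but countably many $\delta$, a non-zero $p\in S_d$ with $L_fp\in\delta$ is well-positioned. It has a non-zero flex $u$, which satisfies $u\in S_{g(d)}$, $L_fu\in g(\delta)$ and $L_eu\in g(M_d\delta)$. Therefore
\begin{equation}\label{e:conj}
g\circ M_d=M_{g(d)}\circ g
\end{equation}
outside a countable set. Let $H$ be the group of all $M\in\PGL$ such that $gM=M'g$ outside a countable set, for some $M'\in\PGL$.

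Suppose first that $d\mapsto M_d\delta$ is non-constant for every $\delta$. Its level sets are null, so every orbit of $H$ is uncountable. The jumps of $g$ form a countable $H$-invariant set, as do the endpoints of the maximal arcs on which $g$ is constant. Both sets are empty, so $g$ is a homeomorphism and $H=\PGL\cap g^{-1}\PGL g$ is closed. Its identity component fixes no direction, and so contains a conjugate $K$ of the rotation group. The compact connected group $gKg^{-1}\subset\PGL$ is also such a conjugate. A homeomorphism normalising the rotation group is a rotation or a reflection, and hence $g$ is projective. The unit circle is then a closed orbit of a linear vector field. It is therefore an ellipse, which is a contradiction.

So $M_d\delta$ is constant for some $\delta$, and some pair $(\lambda,\lambda')$ with $\ker\lambda'=\delta$ annihilates $(e,f)$. Let $W'$ be a witness, or $\{e\}$ if the witness is empty. Since $W'\cup\{f\}$ is slack, $A_f\cap A_{W'}=\langle\lambda'L_f\rangle$. In other words, $L_f$ maps the space of placements which are constant on the components of the preimage of $W'$ onto $\delta$. Let $vw$ represent $f$. If the components of $v$ and $w$ lie in different orbits, then $\delta$ is the fixed space of a stabiliser, and so is a mirror. Otherwise $\delta=(I-\gamma)Y$, where $\gamma\in\Gamma$ and $Y$ is the fixed space of a stabiliser. If $Y=X$, then $\gamma$ is a reflection. If $Y$ is the mirror of $\tau'$, then $\gamma$ and $\gamma\tau'$ agree on $Y$ and one of them is a reflection. In every case $\delta$ is an eigenline of an isometric reflection.

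We may thus use the notation of Section~\ref{s:omega} with $\delta$ vertical. In terms of slopes, $g=-1/\omega$. Fix $d_0\in\Omega$. For $d\in\Omega$ the maps $N=M_{d_0}^{-1}M_d$ and $N'=M_{g(d_0)}^{-1}M_{g(d)}$ fix $\delta$, so they are affine functions of the slope. They satisfy $gN=N'g$, and uncountably many different $N$ occur. Each $N$ preserves the interval $(-m_0,m_0)$, on which $g$ is vertical, so $m_0=0$.

The odd function $h=1/\omega$ is now finite, non-negative, non-increasing and non-constant on $(0,\infty)$. The origin is the only point at which its two one-sided limits are its supremum and infimum. Hence $N(\sigma)=a\sigma$ and, by oddness, $h(a\sigma)=a'h(\sigma)$ for a constant $a'$. The numbers $a>0$ with this property form a dense subgroup of $(0,\infty)$, on which $a\mapsto a'$ is a monotone homomorphism. It follows that $\omega(\sigma)=c\sigma^{q-1}$ for $\sigma>0$, with $c>0$ and $q>1$. After scaling the axes, $X=\ell^q$ with $q\ne2$.

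Now $g$ is a local diffeomorphism everywhere except at the two axes. By \eqref{e:conj}, for any pair $e,f$, each $M_d$ with $d\in\Omega$ permutes the axes. One permutation occurs on a set of positive measure, and hence for all regular $d$.
\end{proof}

We may therefore assume that $X=\ell^q$ with $1<q\le\infty$, so that $\Gamma$ consists of signed permutation matrices. For $z\in\bZ_2^F$ let $c(z)$ be the value of $D$ when $\lambda_e=x$ for $z_e=0$ and $\lambda_e=y$ for $z_e=1$. Let $\Z$ be the support of $c$. Changing the representative of an edge orbit merely translates $\Z$. We identify subsets of $F$ with vectors in $\bZ_2^F$.

Call $\{e,f\}$ \emph{tied} if $(e,f)$ is annihilated by both $(\lambda,\lambda')$ and $(\mu,\mu')$, where $\{\lambda,\mu\}=\{\lambda',\mu'\}$ is one of the bases $\{x,y\}$ and $\{x+y,x-y\}$.

\begin{lemma}\label{l:code}
The set $\Z$ is a coset of a subgroup $\C$ which contains the all-one vector $\one$ and no singleton. A pair $\{e,f\}$ is tied if $z_e+z_f$ is constant on $\Z$, or if $\{e,f\}\in\C$. These two conditions cannot both hold. If $q<\infty$, the first holds for every pair.
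\end{lemma}

\begin{proof}
The first condition says precisely that the pair is tied with respect to $\{x,y\}$. If $q<\infty$ it always holds, by Lemma~\ref{l:lq}. No $z_e$ is constant on $\Z$, so in this case $\Z$ is a coset of $\{0,\one\}$ and we are done.

Let $q=\infty$ and $z\in\Z$. Let $a_e$ be the one of $xL_e,yL_e$ selected by $z$, and let $b_e$ be the other. Consider, on the cube $[-1,1]^F$, the polynomial
\[\Phi(t)=\det(b_e+t_ea_e)_{e\in F}=\sum_{K\subseteq F}c(z+\one+K)\,t^K,\qquad t^K=\prod_{e\in K}t_e.\]
Suppose $\Phi$ takes both signs. Pass between generic points of opposite sign one coordinate at a time. This gives an edge $e$ and a zero $t$ in the open cube such that $(t_h)_{h\ne e}$ is generic and $\Phi$ is non-constant in $t_e$ there. Let $p\neq0$ be annihilated by all the $b_h+t_ha_h$. It spans the common kernel of those with $h\ne e$. We have $a_e(p)\neq0$, as $\Phi$ depends on $t_e$, and $L_hp\ne0$ for $h\neq e$, as $F\setminus\{e\}$ is slack. Hence $|b_h(p)|<|a_h(p)|$ for all $h$. The rows at $p$ are the independent functionals $\pm a_h$, a contradiction.

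So $\Phi$ does not change sign. The coefficient of $t^K$ is the mean of $t^K\Phi$ over the vertices of the cube. Its modulus is at most $|c(z+\one)|$, with equality exactly when $t^K$ is constant on the set of vertices where $\Phi\ne0$. Thus $|c|$ attains its maximum at $z+\one$. Applying this to $z+\one\in\Z$ shows that $|c|$ is constant on $\Z$. Hence $\Z=z+\one+\C$, where $\C$ is the group of those $K$ for which $t^K$ is constant on that set of vertices. In particular $\one\in\C$.

If $\{e\}\in\C$, then $\Phi$ vanishes on a facet, so prescribing $\lambda_e$ makes $D$ vanish, which is impossible. If $\{e,f\}\in\C$, then $\Phi$ vanishes on two opposite faces of codimension two, so the pair is tied with respect to $\{x+y,x-y\}$. If both conditions held, $M_d$ would be prescribed on four directions and so would be constant.
\end{proof}

\begin{lemma}\label{l:cycle}
The set $F$ is a twisted double cycle. If $q<\infty$, it has two vertices and the mirror of its reflection is a coordinate axis.
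\end{lemma}

\begin{proof}
Let $v$ be a vertex of $F$. Number the edges at $v$ and write them as $L_ep=p_v-\gamma_ep_w$. A \emph{pattern} is the restriction of an element of $\Z$ to these edges. Elements of $\C$ written as short words are understood to vanish on all other edges.

Suppose $v$ carries no quarter-turn loop. If $\lambda_e=x+ty$ for all edges at $v$, then $v$ can move alone and $D=0$. Comparing coefficients of $t$, we see that each $z\in\Z$ has a \emph{partner}: another element of $\Z$ which agrees with $z$ away from $v$ and whose pattern has the same weight. In particular, no pattern is constant.

\emph{No vertex meets exactly three edges.} If $v$ does, and has no quarter-turn loop, then partners differ in two places, say $110\in\C$. By Lemma~\ref{l:code}, some pattern has $z_1=z_2$. Adding $110$ if necessary gives a constant pattern, which is impossible.

Suppose instead that the first edge is a quarter-turn loop. Its coordinate forms are $\pm x_v\pm y_v$. When $z_2=z_3$, one coordinate of $p_v$ occurs only in the row of the loop, so $|c(z)|$ does not depend on $z_1$. As $100\notin\C$, this forces $z_2\ne z_3$ on $\Z$. Now take $\lambda_2=\lambda_3=x+ty$ and $\lambda_1L_1=x_v+ty_v$, so that $D=0$. Varying $t$ gives $c(i01\cdots)+c(i10\cdots)=0$ for $i=0,1$. Thus $011\in\C$, contrary to Lemma~\ref{l:code}.

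If $F$ has $n$ vertices then $|F|\le2n$. So $F$ is loopless and $4$-regular, and $|F|=2n$.

\emph{The edges at each vertex split into two tied pairs.} Suppose first that $\C$ contains a pair of these edges, say $1100$. As above, there are patterns $00ab$ and $11ab$, and so $a\neq b$. Since $\one\in\C$, both $0010$ and $0001$ are patterns. Their partners, together with $1100\in\C$, give $0011\in\C$.

Suppose next that $\C$ contains no such pair. Then partners differ in all four places, so every pattern has weight two. The patterns form an affine space closed under complementation, so they omit a complementary pair among the six words of weight two, say $1100$ and $0011$. Then $z_1+z_2$ and $z_3+z_4$ are constant. This proves the claim.

Let $\{e,f\}$ be any tied pair at $v$, and let $W_1,W_2$ be witnesses for $(\lambda,\lambda')$ and $(\mu,\mu')$. The sum of the two spaces in \eqref{e:witness} is $A_{W_1\cup W_2\cup\{e,f\}}$, and their intersection contains $A_{W_1\cap W_2}$. If $W_1\cap W_2$ were non-empty, its slackness would make the dimension of this sum at most $|W_1\cup W_2|+1$, contrary to sparsity. So the witnesses are disjoint, the set $W_1\cup W_2\cup\{e,f\}$ is tight, and $W_1\cup W_2=C$.

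A non-empty witness contains an edge at $v$. If it contains only one, then it consists of that edge alone, since deleting the edge would otherwise leave a non-empty set which is not slack. Hence either one witness is empty, or $W_1=\{h\}$ and $W_2=\{h'\}$. Let $\tau$ be the isometric reflection with $\lambda\tau=\lambda$, so that $\mu\tau=-\mu$.

In the second case the four edges are parallel. From $\lambda L_e\in A_h$ and $\mu L_e\in A_{h'}$ we get $\gamma_h=\tau\gamma_e$ and $\gamma_{h'}=-\tau\gamma_e$. Similarly $\gamma_f=\pm\tau\gamma_h$, so $\gamma_f=-\gamma_e$. This is a twisted double cycle with $n=2$.

In the first case, say with $W_1=\emptyset$, the edges $e$ and $f$ have the same second end $w$, and $\lambda'=\lambda$ and $\gamma_f=\tau\gamma_e$. So tied pairs at a vertex are always parallel, and $F$ is a cycle with every edge doubled. Here $W_2=C$ is a doubled path with $r(C)=2n-1$. Switch, away from $v$, so that one edge in each pair of $C$ has gain $I$. A non-zero placement annihilated by $A_C$ puts all representatives at one point $z_0$, and the remaining gains of $C$ all equal the reflection fixing $z_0$. Since $\mu L_e,\mu L_f\in A_C$, we have $\mu(z_0)=\mu(\gamma_ez_0)=0$. So that reflection is $\tau$, and $\gamma_e\in\{\pm I,\pm\tau\}$. As $r(F)=2n$, the gains of $e$ and $f$ are $-I$ and $-\tau$.

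Finally, if $q<\infty$ then all pairs are tied with respect to $\{x,y\}$. So all edges at $v$ are parallel, and $\tau$ preserves $x$ or $y$.
\end{proof}

\subsection{Existence of symmetrically isostatic placements}

\begin{theorem}[Symmetrically isostatic graphs]\label{t:groups}
Let $X$ be a non-Euclidean normed plane and let $\Gamma$ be a group of linear isometries of $X$ acting freely on the vertices of $G$. The following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item $G$ has an independent symmetric placement.
\item $E_0$ is sparse and $G_0$ contains no obstruction.
\end{enumerate}
Hence $G$ has a symmetrically isostatic placement if and only if (ii) holds and $|E_0|=2|V_0|-t$, where $t$ is the dimension of the fixed space of $\Gamma$.
\end{theorem}

\begin{proof}
$(i)\Rightarrow(ii)$ Sparsity is necessary, and obstructions are excluded by Lemma~\ref{l:obs}.

$(ii)\Rightarrow(i)$ Otherwise let $F\subseteq E_0$ be a minimal set with no independent placement. It is critical by Lemma~\ref{l:critical}. A single row is non-zero, so $|F|\geq2$. If $F=\{e,f\}$ then $A_e=A_f$, so $e$ and $f$ are loops at one vertex with rotation gains. If $|F|\ge3$, then Lemma~\ref{l:cycle} applies. Note that a diagonal reflection of $\ell^\infty$ becomes a coordinate reflection of $\ell^1$ after a change of coordinates. In every case Lemma~\ref{l:obs} shows that $F$ is an obstruction.

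The last statement follows because $\dim P=2|V_0|$ and the symmetric translations form a space of dimension $t$.
\end{proof}

\section{Frameworks with reflectional symmetry}\label{s:refl}

From now on $\Gamma=\{I,\tau\}$ with $\tau(x,y)=(-x,y)$, and vertices may be fixed. Note that $\dim P=|V|$.

\subsection{Two geometric lemmas}

Number three distinct points of a vertical line $1,2,3$, in order along the line. Let $z$ be a point off the line from which their directions are smooth, with slopes $\sigma_i$ and functionals $\alpha_ix+\beta_iy$. For $\xi,\eta\in\bR^3$ put
\[\Delta_x(\xi)=\det(\alpha_i,\beta_i,\alpha_i\xi_i)_{i},\qquad\Delta_y(\eta)=\det(\alpha_i,\beta_i,\beta_i\eta_i)_{i}.\]
Thus $\Delta_x(\xi)\ne0$ means that the three edges at $z$ impose independent conditions on the space spanned by the motions of $z$ and the velocity assignment $(\xi_i,0)$. The same holds for $\Delta_y(\eta)$ and $(0,\eta_i)$. Adding a constant to $\xi$ or $\eta$ has no effect.

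We have $\sigma_2=(1-\theta)\sigma_1+\theta\sigma_3$ for a fixed $\theta\in(0,1)$, and any slopes $\sigma_1\ne\sigma_3$ can be attained. Write $\omega_i=\omega(\sigma_i)$. Call $z$ \emph{standard} if $-m_1<\sigma_1<m_0<\sigma_2<m_1$. Then $\omega_1\le0<\omega_2\le\omega_3$, and $\omega_1,\omega_2$ are finite.

\begin{lemma}\label{l:three}
Let $\xi$ and $\eta$ be non-constant. If the unit ball is a quadrilateral, each of $\Delta_x(\xi)$ and $\Delta_y(\eta)$ is non-zero for some $z$. Otherwise both are non-zero for some $z$, and if $\xi_2\ne\xi_3$ then $\Delta_x(\xi)\ne0$ for some standard $z$.
\end{lemma}

\begin{proof}
For a quadrilateral, reverse the numbering if necessary so that $\xi_1\ne\xi_2$. Take $\sigma_1,\sigma_2$ just on one side of the slope of a non-vertical corner and $\sigma_3$ on the other, choosing the side so that $\alpha_1\neq0$. Then $\Delta_x(\xi)\ne0$. The same argument applies to $\eta$.

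Now let the ball not be a quadrilateral, and suppose that $\Delta_x(\xi)=0$ for all standard $z$. There are standard points with $\sigma_3<m_1$, and at these
\[(\xi_3-\xi_1)(\omega_2-\omega_1)=(\xi_2-\xi_1)(\omega_3-\omega_1).\]
Hence $\xi_2,\xi_3\ne\xi_1$ and, with $\rho=(\xi_2-\xi_1)/(\xi_3-\xi_1)$,
\begin{equation}\label{e:pex}
\rho\,\omega(\sigma_3)=\omega(\sigma_2)-(1-\rho)\,\omega(\sigma_1).
\end{equation}
If $m_1<\infty$, a standard point with $\sigma_3>m_1$ gives $\xi_1=\xi_2$. So $m_1=\infty$, and \eqref{e:pex} holds for almost all $\sigma_1<m_0<\sigma_2$. Take the mixed derivative in $\sigma_1$ and $\sigma_2$, in the sense of distributions. It shows that $\omega(\sigma)=c\sigma+k$ on $(m_0,\infty)$. If $c\ne0$, then \eqref{e:pex} gives $\rho=\theta$ and $\omega(\sigma_1)=c\sigma_1+k$, so the odd function $\omega$ is linear. Hence $c=0$, and then $\rho=1$. We conclude that $\xi_2=\xi_3$, that $\omega$ takes only the values $0,\pm k$, and that $m_0>0$, as $X\neq\ell^1$. In particular the last assertion holds.

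For the remaining assertion, reverse the numbering if necessary so that $\eta_3\neq\eta_2$ and $\eta_3$ is not strictly between $\eta_1$ and $\eta_2$. We may then assume $\eta=(\eta_1,1,0)$ with $\eta_1\geq0$. Up to a non-zero factor, $\Delta_y(\eta)$ is
\[\eta_1\omega_1(\omega_3-\omega_2)-\omega_2(\omega_3-\omega_1),\]
or $\eta_1\omega_1-\omega_2$ if $\omega_3=\infty$. This is negative at every standard point. So we are done unless the conclusion of the previous paragraph holds. In that case $\Delta_x(\xi)\ne0$ whenever $\omega_2\ne\omega_3$. The triples $(-k,0,k)$ and $(-k,-k,0)$ both occur as $(\omega_1,\omega_2,\omega_3)$. They give the values $-k^2\eta_1$ and $k^2(1-\eta_1)$ above, and one of these is non-zero.
\end{proof}

\begin{lemma}\label{l:base}
Let $a,b,c,v$ be distinct vertices such that $\{a,b\}$ is invariant, $v$ is not fixed, $c\neq -v$, and $a,b,c$ are not all fixed. Let $F$ consist of the orbits of $va,vb,vc,ca,cb$. Then $F$ is tight and has a $\T$-independent placement.
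\end{lemma}

\begin{proof}
By \eqref{e:rank}, $|F|=r(F)=5$ if $c$ is not fixed, and $|F|=r(F)=4$ if it is. So it suffices to find a placement for which each flex $u$ of the relevant symmetry types is constant on $\{a,b,c,v\}$. Exchanging the names of the axes if $b=-a$, we put $a$ at $(0,1)$ and $b$ at $(0,-1)$. The vector $w=u_a-u_b$ lies on a coordinate axis, which is determined by the symmetry type. If $c$ is fixed, it must be placed on the horizontal axis. In that case, subtracting $u_c$ preserves the symmetry type.

\emph{Case 1: $X=\ell^\infty$.} Put $v$ at $(3,3)$ and $c$ at $(3,0)$. Then $u_v=u_b=u_c$ and $w$ is vertical. This suffices if $w$ is known to be horizontal. It also suffices if $c$ is fixed, since $u_b=u_c=0$ then implies $u_a=0$. Otherwise put $v$ at $(1,4)$ and $c$ at $(5,5)$, so that $u_v=u_a=u_c$ and $w$ is horizontal.

\emph{Case 2: the vertical direction is not smooth.} Then $\omega$ has a finite limit $k>0$ at $+\infty$. Put $c$ at $(\epsilon,0)$ and $v$ at $(\epsilon^2,-1+\epsilon^2\sigma)$, where $\sigma<0$ is a smooth slope. Let $\epsilon\to0^+$ through generic values. Up to scalars, the functionals of $ca$ and $va$ tend to $x-ky$, and those of $cb$ and $vc$ tend to $x+ky$. That of $vb$ is $x+\omega(\sigma)y$. In the limiting system, $u_c=0$ forces $u_v=u_b=0$ and $w\in\ker(x-ky)$, so $w=0$. The conclusion persists for small $\epsilon$.

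In the remaining cases the vertical direction is smooth, with functional proportional to $y$, and $m_0<m_1$.

\emph{Case 3: $c$ is fixed.} Put $c$ at the origin and assume $u_c=0$. The velocities of $a,c,b$ are horizontal and proportional to $(1,0,-1)$ or $(1,0,1)$. By Lemma~\ref{l:three} we can put $v$ at a standard point with $\Delta_x(1,0,-1)\ne0$. Also $\Delta_x(1,0,1)=-\Delta_x(0,1,0)\ne0$, since $\omega_1\ne\omega_3$. Hence all four velocities vanish.

\emph{Case 4: $c$ is not fixed.} Put $v$ and $c$ on a vertical line, so that $va,vb,ca,cb$ have slopes $r,t,s,s+t-r$. Any $r<\min(s,t)$ can be attained. After a translation, $u_v$ and $u_c$ are horizontal. Writing $w=(w_1,w_2)$, and $A,B$ for the vertical components of $u_a,u_b$, we have $w_2=A-B$ and
\[w_1+\omega(r)A-\omega(t)B=0,\qquad w_1+\omega(s)A-\omega(s+t-r)B=0.\]
We choose $\omega(r),\omega(s),\omega(t)$ finite, so it is enough to force $w_1=A=B=0$.

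If $m_1<\infty$, take $m_0<r<s=t<m_1<2s-r$. The second equation is then replaced by $B=0$, and the first becomes $w_1+\omega(r)w_2=0$, as required.

If $m_1=\infty$, take $r<m_0<\min(s,t)$. When $w_1=0$, the determinant of the system is $\omega(s)\omega(t)-\omega(r)\omega(s+t-r)>0$. When $w_2=0$, we need $\omega(s+t-r)\ne\omega(s)+\omega(t)-\omega(r)$. If equality held almost everywhere, the mixed derivative in $s$ and $t$ would make $\omega$ affine on $(m_0,\infty)$, and the equality would extend the same formula to all $r<m_0$. Then $\omega$ would be linear. So a suitable choice exists.
\end{proof}

\subsection{Existence of rigid placements}

\begin{theorem}[Independent reflection frameworks]\label{t:refl}
Let $F$ be sparse. Suppose its fixed edges have smooth directions, and that it has no fixed edges if $J\in\T$. Then $F$ has a $\T$-independent placement.
\end{theorem}

\begin{proof}
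Let $F$ be a counterexample with fewest edges. It is critical by Lemma~\ref{l:critical}. A single row is non-zero, and distinct non-fixed edge orbits have distinct spaces $A_e$, so $|F|\geq3$. If $F$ has $n$ free and $k$ fixed vertex orbits, then its degrees sum to at most $4n+2k-2$. Fixed vertices have degree at least two. So some non-fixed vertex $v$ has exactly three neighbours $a,b,c$ in the preimage of $F$. Let $F'$ be the slack set obtained by deleting these three edges.

\emph{Case 1: some pair of neighbours, say $ab$, is neither invariant nor an edge.} We use the standard collinear Henneberg move, as in \cite{D,KS}. Adding the orbit of $ab$ to $F'$ gives a sparse set. By minimality it has a $\T$-independent placement, and we may assume $p_a,p_b,p_c$ are not collinear. Put $v$ at a generic point of the line through $p_a$ and $p_b$, such that the functional of $vc$ is not proportional to that of $ab$. For each $T$, the rows of $va$ and $vb$ span the row of $ab$, and the rows of $va$ and $vc$ are independent on the motions of $v$. So the rank is $|F|$.

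\emph{Case 2: $a,b,c$ are all fixed.} Apply Lemma~\ref{l:slack} to $F'$ with $U=\langle y_a-y_b\rangle$, and perturb so that $p_a,p_b,p_c$ are distinct. This placement of $F'$ is $\T$-independent and has, for each relevant symmetry type, a flex with $u_a\ne u_b$. At fixed vertices, symmetric flexes are vertical and anti-symmetric flexes are horizontal. By Lemma~\ref{l:three} we can place $v$ so that, for each $T\in\T$, its three rows are independent on the kernel of the rows of $F'$.

\emph{Case 3: neither of the above holds.} If some pair of neighbours is invariant, then it is the only one, and $F$ contains the tight set of Lemma~\ref{l:base}. So $F$ equals that set, a contradiction. Otherwise $v,a,b,c$ span a copy of $K_4$ on four distinct orbits, at most one of them fixed. Its six edge orbits have $r=6$, so they make up $F$. The graph $K_4$ has a well-positioned infinitesimally rigid placement in $X$, by \cite{D} or by Theorem~\ref{t:groups} with trivial $\Gamma$. Translate this placement so that the fixed vertex, if any, lies on the mirror. Every flex is then constant on the $K_4$, so the placement is $\T$-independent.
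\end{proof}

Recall that $G$ is \emph{$(2,2)$-tight} if $|E|=2|V|-2$ and every subgraph with $j\geq1$ vertices has at most $2j-2$ edges.

\begin{corollary}[Rigid reflection frameworks]\label{c:refl}
Let $\tau$ be an isometric reflection of a non-Euclidean normed plane $X$, acting in any way on $G$.
\begin{enumerate}[label=(\roman*)]
\item $G$ has a symmetrically isostatic placement if and only if $E_0$ is sparse and $|E_0|=|V|-1$.
\item $G$ has an anti-symmetrically isostatic placement if and only if, in addition, it has no fixed edge. Equivalently, $G$ is $(2,2)$-tight and has no fixed edge.
\item Suppose the unit ball is not a quadrilateral with two sides parallel to the mirror. Then $G$ has a well-positioned, infinitesimally rigid symmetric placement if and only if it has an invariant $(2,2)$-tight spanning subgraph with no fixed edge.
\end{enumerate}
\end{corollary}

\begin{proof}
For each symmetry type the translations form a line, so rigidity means that the rows have rank $|V|-1$. Thus Theorem~\ref{t:refl} gives (i) and the first statement of (ii).

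Under the hypothesis of (iii), a sparse set of $|V|-1$ non-fixed edge orbits has an infinitesimally rigid placement. If the ball is not a quadrilateral, take $\T=\{I,J\}$. If $X=\ell^1$, take $\T=\{I\}$ and note that $\varphi_zJ=\pm\varphi_z$. The covering framework has $2|V|-2$ edges, so it is isostatic and its graph is $(2,2)$-tight. Conversely, by \eqref{e:rank}, an invariant $(2,2)$-tight graph with no fixed edge has a sparse quotient. This completes (ii). Part (iii) follows, since the anti-symmetric rows of a rigid placement include $|V|-1$ independent ones.
\end{proof}

\section{Grid-like reflection frameworks}\label{s:grid}

Now let $X=\ell^\infty$ and $\tau(x,y)=(-x,y)$. An edge with vector $(x,y)$ is \emph{red} if $|x|>|y|$ and \emph{blue} if $|y|>|x|$. A vector is a flex exactly when its first coordinate is constant on red components and its second on blue components. So a well-positioned framework is infinitesimally rigid if and only if both colour classes are connected and spanning \cite{KP}.

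We also use the coordinates $s=y+x$ and $t=y-x$, which $\tau$ exchanges. An edge $va$ is blue exactly when $(s_v-s_a)(t_v-t_a)>0$. We write $t_v=\pm\infty$ for a sufficiently large value of that sign. With this choice, the neighbours with $s_a<s_v$ receive one colour and the others receive the other colour. Changing the sign exchanges the colours.

\subsection{Realising monochrome subgraph decompositions}

In this subsection the action is free. A \emph{colouring} is a partition of $E_0$ into a red set $R$ and a blue set $B$, and it is \emph{realisable} if some $p\in P$ induces it. Loops are always red in a realisation. Monochrome components are understood to include isolated vertices, and $G-v$ is obtained by deleting both $v$ and $-v$.

A \emph{weak realisation} is a placement $q\in P$ in which each edge either has its prescribed colour or is \emph{collapsed} to a point. If $p$ realises the collapsed edges, then $q\pm\epsilon p$ realises the whole colouring for small $\epsilon>0$. A placement $(x,0)\in P$ is a weak realisation if $x$ is constant on the blue components of $G$. So is $(0,y)\in P$ if $y$ is constant on the red components.

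\begin{lemma}\label{l:weak}
\begin{enumerate}[label=(\roman*)]
\item Suppose $G_0$ is connected and every weak realisation collapses all edges. Then $R$ is connected and spanning in $G_0$. Either every blue component of $G_0$ is unbalanced, or $G_0$ is balanced and $B$ is connected and spanning.
\item Let $v$ carry no loop and have exactly one edge $vd$ of some colour. Suppose $G-v$ is realisable, and has a weak realisation in which $s_d\ge s_a$ for all other neighbours $a$ of $v$, with equality at most once. Then $G$ is realisable.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For the first statement, let $y$ be the indicator function of a red component of $G_0$. If a blue component $K$ of $G$ has $K\ne-K$, then $x=1_K-1_{-K}$ shows that $K$ is a component of $G$. This gives the second alternative.

(ii) Let $q$ be the weak realisation and $p$ a generic realisation of $G-v$. In one of $q\pm\epsilon p$, all the inequalities are strict. Take $s_v$ just below $s_d$ and $t_v=\pm\infty$.
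\end{proof}

\begin{theorem}[Realisable colourings]\label{t:realise}
Let the action be free, and consider a colouring of $G_0$ with no blue loop. Suppose that one colour class is a forest, and that each component of the other contains at most one cycle, which is unbalanced. Then the colouring is realisable.
\end{theorem}

\begin{proof}
Take a counterexample with fewest edges and no isolated vertex. Then $G_0$ is connected and loopless, and every weak realisation collapses all edges. In either alternative of Lemma~\ref{l:weak}(i), $R$ is a spanning tree.

Suppose $v$ is a leaf of $B$, with blue neighbour $d$. The red neighbours of $v$ lie over distinct components of $R-v$. Let $y$ be the indicator function of the component containing the orbit of $d$. Then Lemma~\ref{l:weak}(ii) applies to $(0,y)$, a contradiction. So $B$ has no leaf, and it consists of disjoint unbalanced cycles covering $V_0$.

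Suppose there is only one cycle. Let $v$ be a leaf of $R$, with red neighbour $d$. The blue components of $G-v$ are $K\ni d$ and $-K$, and each contains one blue neighbour of $v$. Now Lemma~\ref{l:weak}(ii) applies to $(1_K-1_{-K},0)$. So there are at least two cycles.

Let $uv$ be a red edge joining different blue cycles $C_u$ and $C_v$. Deleting it splits $R$ into the \emph{side} of $u$ and the side of $v$. Suppose that $C_u$ is not contained in the side of $u$, and $C_v$ is not contained in the side of $v$. Let $y$ be the indicator function of the side of $u$. Take the maximal path of $C_u$ through $u$ within the side of $u$, and the corresponding path for $v$. Lift them to $G$ through the ends of one lift of $uv$. Set $x=3/4$ on the first lift and $x=-3/4$ on the second, with the opposite values on their mirror images and $x=0$ elsewhere. Then $uv$ has horizontal extent $3/2$ and vertical extent $1$. The blue edges leaving the paths have horizontal extent $3/4$ and vertical extent $1$. All other red edges have vertical extent $0$, and all other blue edges have horizontal extent $0$. This weak realisation does not collapse $uv$, a contradiction.

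We can therefore direct each such edge towards an end $u$ whose side contains $C_u$. Contracting the other edges of $R$ gives a directed tree, which has a sink. The sink is a red-connected set $Q$ of vertices of one blue cycle $C$. No red edge leaving $Q$ separates it from a vertex of $C$, so $Q=V(C)$. By minimality, the subgraph induced by $Q$ has a generic realisation. Put every other vertex on the mirror, at the height of the vertex of $Q$ nearest to it in $R$. The red edges leaving $Q$ are horizontal, the red edges outside $Q$ are collapsed, and the blue edges outside $Q$ are vertical or collapsed. This weak realisation is a final contradiction.
\end{proof}

This answers the realisation question in \cite[Section~4]{KS}, for both the symmetric and the anti-symmetric decompositions. When both colours contain a cycle, recolouring can be necessary. For example, double each edge of a $4$-cycle and split the result into two unbalanced Hamiltonian cycles. In a realisation, choose the representatives with $x>0$. The blue edge of each pair then has gain $I$, so the blue cycle would be balanced.

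Call two colourings \emph{equivalent} if their red components in $G$ have the same vertex sets, and likewise their blue components.

\begin{lemma}\label{l:free}
Let the action be free. Suppose a colouring has no blue loop, and that each colour class contains at most one cycle, which is unbalanced. Then it is equivalent to a realisable colouring.
\end{lemma}

\begin{proof}
Take a counterexample with fewest edges and no isolated vertex, so that $G_0$ is connected. Replacing the colouring of a subgraph by an equivalent one gives an equivalent colouring of $G$. Hence every weak realisation collapses all edges. By Theorem~\ref{t:realise} both colours contain a cycle, and the red cycle is not a loop, since a loop can be added to any generic realisation. By Lemma~\ref{l:weak}(i), $R$ and $B$ are connected and spanning. It suffices to find a placement in which both colours are connected and spanning in $G$.

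Suppose $v$ is a leaf of $R$, with red neighbour $d$. Replace the colouring of $G-v$ by an equivalent realisable one, and let $K$ be the blue component of $d$ in $G-v$. If $K\ne-K$, then $K$ contains at most one blue neighbour of $v$, since $B$ has no balanced cycle. Put $x=1_K-1_{-K}$. If $K=-K$, then the cycle of $B$ lies under $K$. The blue neighbours of $v$ then lie over distinct components of $B-v$, and those outside $K$ lie over trees. Put $x=-1$ on the blue components of the latter neighbours, $x=1$ on their mirror images, and $x=0$ elsewhere. In both cases Lemma~\ref{l:weak}(ii) applies to $(x,0)$. So $R$ is a Hamiltonian cycle.

Let $v$ be a leaf of $B$ if there is one, and any vertex otherwise. By Theorem~\ref{t:realise}, $G-v$ has a generic realisation $p$. It has two red components, which we label by a function $\rho=\pm1$. The red neighbours of $v$ have opposite labels. Any colouring of the edges at $v$ with this property makes the red graph connected.

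If $v$ is a leaf of $B$, it has three neighbours and the blue graph of $G-v$ is connected. Either of the two neighbours with equal labels may serve as the only blue neighbour. One of these two has the largest or the smallest value of $s$ among the three, so $v$ can be placed.

Otherwise $B$ is also a Hamiltonian cycle. Label the two blue components of $G-v$ by $\beta=\pm1$. For $|\mu|<1$, the placement $q=(\beta,\mu\rho\beta)$ is a weak realisation of $G-v$. In $q\pm\epsilon p$ we have $s>0>t$ where $\beta=1$, and $t>0>s$ where $\beta=-1$. The positive coordinate $h=\max(s,t)$ is $1+\mu\rho\beta+O(\epsilon)$. Place $v$ with $s_v,t_v>0$. A neighbour with $\beta=1$ is then blue if and only if $h<s_v$, and one with $\beta=-1$ if and only if $h<t_v$. Both classes contain neighbours of $v$. In each class we make the neighbour with least $h$ blue and the others red. This connects the blue graph, and it remains to give the two red neighbours opposite labels $\rho$.

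If one class contains three neighbours, it contains both original red neighbours. Take $\mu=0$. Again two of the three may serve as the blue one, and one of these has least $h$ for a suitable choice of sign in $q\pm\epsilon p$.

Otherwise each class contains one of the original red neighbours $b$ and $d$, and one other neighbour. Since $\rho\beta(b)=\rho\beta(d)$, we can choose $\mu$ so that $\mu\rho\beta>0$ at both. The neighbour with largest $h$ in the class of $b$ then has label $\rho(b)$, and similarly for $d$. These labels are opposite.
\end{proof}

\subsection{Vertices on the mirror}

Now allow any action. For a non-fixed vertex $a$ let $I_a$ be the open interval with endpoints $s_a$ and $t_a$. It depends only on the orbit of $a$. In a generic placement, the intervals of two different orbits are disjoint or nested, or else they \emph{cross}, meaning that each contains exactly one endpoint of the other. An edge from a fixed vertex $v$ to $a$ is red if and only if $y_v\in I_a$.

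To make an induction possible we consider \emph{schemes}. A scheme is a loopless multigraph on a set of vertex orbits, with edges of four types. In a given placement, each edge \emph{permits} certain colours.
\begin{itemize}
\item \emph{Ordinary} edges are distinct non-fixed edge orbits. Each permits its induced colour.
\item A \emph{wild} edge permits both colours.
\item A \emph{forced} edge permits blue only.
\item A \emph{link} joins two non-fixed orbits. It permits both colours if their intervals cross, blue if they are disjoint, and no colour if they are nested.
\end{itemize}
A \emph{splitting} of a scheme is a partition into a red and a blue spanning tree in which all forced edges are blue.

\begin{lemma}\label{l:place}
Let $v$ be a non-fixed vertex of a scheme, and let the other vertices be placed generically. Consider distinct edges $e_i$ at $v$ which are not forced, with other ends $a_i$.
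\begin{enumerate}[label=(\roman*)]
\item We can place $v$ so that $e_1$ and $e_2$ permit any two given colours, and each link among them permits both colours.
\item Let $\kappa$ be a colour. If $e_1,e_2,e_3$ are all links, assume that a link $a_1a_2$ would permit $\kappa$. We can place $v$ so that $e_1$ permits $\kappa$, and $e_2,e_3$ can be given different permitted colours.
\end{enumerate}
\end{lemma}

\begin{proof}
For an ordinary edge, $a_i$ denotes the vertex adjacent to $v$ in that edge orbit. Write $s_i,t_i,I_i$ for the data of $a_i$.

(i) Wild edges impose nothing. For two ordinary edges, take $t_v=\pm\infty$, with $s_v$ between $s_1$ and $s_2$ or below both. For a link $e_1$ and an ordinary edge, take $s_v\in I_1$ and $t_v=\pm\infty$. For two links, take $s_v\in I_1\cap I_2$ and $t_v=\infty$ if the intervals meet, and $s_v\in I_1$, $t_v\in I_2$ otherwise.

(ii) If one edge is wild, apply (i) to the other two. If $e_2,e_3$ are a link and an ordinary edge, apply (i) to $e_1$ and the link.

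Suppose $e_2,e_3$ are ordinary. Let $U_s$ be the open interval between $s_2$ and $s_3$, and define $U_t$ likewise. The two colours differ when exactly one of $s_v\in U_s$ and $t_v\in U_t$ holds. If $e_1$ is ordinary, take $s_v\in U_s$ and $t_v=\pm\infty$. Let $e_1$ be a link. If $I_1$ meets $U_s$, take $s_v\in I_1\cap U_s$ and $t_v=\infty$, and proceed symmetrically if it meets $U_t$. Otherwise take $s_v\in I_1$ and $t_v\in U_t$.

Suppose $e_2,e_3$ are links and $e_1$ is ordinary. If $I_2$ meets $I_3$, take $s_v$ in both and $t_v=\pm\infty$. Otherwise let $I_2$ lie to the left of $I_3$. Each of the choices $s_v\in I_2$, $t_v=-\infty$ and $s_v\in I_3$, $t_v=\infty$ crosses one interval and avoids the other. One of them can make $e_1$ blue. One of them can make $e_1$ red, unless $s_1$ lies in the closed gap between the intervals. By symmetry we may assume that $t_1$ lies there too, and then $s_v\in I_2$, $t_v\in I_3$ makes $e_1$ red.

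Finally let all three be links. If $I_1$ and $I_2$ cross, then $I_v$ can cross all three intervals, as follows. If $I_3$ meets $I_1\cap I_2$, or is not contained in $I_1\cup I_2$, put one endpoint in $I_1\cap I_2$ and the other outside $I_1\cup I_2$, with exactly one of them in $I_3$. Otherwise $I_3$ lies in $I_1\setminus I_2$ or in $I_2\setminus I_1$. Put one endpoint in $I_3$ and the other in the opposite difference. If $I_1$ and $I_2$ are disjoint, then $\kappa$ is blue. If $I_2$ meets $I_3$, let $I_v$ run from a common point to infinity, away from $I_1$. Otherwise let $I_v$ be a short interval around an endpoint of $I_2$.
\end{proof}

\begin{lemma}\label{l:scheme}
If a scheme has a splitting, then it has a generic placement and a splitting in which every edge receives a permitted colour.
\end{lemma}

\begin{proof}
We first record how a fixed vertex $v$ can be placed. It has no links, and a single ordinary edge at $v$ can be given either colour. Two ordinary edges $va$ and $vb$ can always be given different colours. This can be done in either order if $I_a$ and $I_b$ are not nested, and both edges can be made red if the intervals cross.

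We use induction on the number of vertices, the case of one vertex being trivial. Let $Q$ be the scheme. It has a vertex $v$ of degree two or three. If the degree is two, apply induction to $Q-v$. At most one edge at $v$ is forced, and the two edges can be given different colours by Lemma~\ref{l:place}(i) or the remarks above.

Let $v$ have edges $e_a,e_b,e_c$, with other ends $a,b,c$. If $e_a$ and $e_b$ have the same colour in the given splitting, then $Q-v+ab$ has a splitting in which the new edge $ab$ has that colour. Conversely, take any splitting of $Q-v+ab$, and let $\kappa$ be the colour of $ab$. Deleting $ab$ divides the tree of colour $\kappa$ into two parts. If $c$ lies in the part of $b$, we obtain a splitting of $Q$ whenever
\begin{equation}\label{e:split}
e_a\text{ has colour }\kappa,\text{ and }e_b,e_c\text{ have different colours.}
\end{equation}

\emph{Two edges are forced.} Call them $e_a$ and $e_b$. Apply induction with $ab$ forced, and make $e_c$ red.

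\emph{No edge is forced.} Let $e_a,e_b$ have the same colour in the given splitting. Make $ab$ a link if all three edges are links, or if $v$ is fixed and all three are ordinary. Otherwise make it wild. Apply induction, and exchange $a$ and $b$ if necessary so that $c$ lies in the part of $b$. If $v$ is not fixed, Lemma~\ref{l:place}(ii) gives \eqref{e:split}. If $v$ is fixed and has a wild edge, the remarks above give \eqref{e:split}. In the remaining case the link $ab$ permits $\kappa$. So $I_b$ has an endpoint inside $I_a$ if $\kappa$ is red, and one outside $I_a$ if $\kappa$ is blue. As $y_v$ passes this endpoint only $e_b$ changes colour, so \eqref{e:split} holds on one side of it.

\emph{Only $e_c$ is forced.} Suppose $Q-v+ab$ has a splitting with $ab$ unforced. Apply induction, making $ab$ a link if $v$ is fixed and $e_a,e_b$ are ordinary, and wild otherwise. If $ab$ becomes red, make $e_a$ and $e_b$ red. If it becomes blue, with $c$ in the part of $b$ say, make $e_a$ blue and $e_b$ red.

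Suppose there is no such splitting. In the given splitting of $Q$, the edges $e_a$ and $e_b$ then have different colours, say with $e_a$ blue. Apply induction to $Q-v+ac$ with $ac$ forced. When $ac$ is deleted, $b$ lies in the part of $a$, since otherwise $ac$ could be replaced by $ab$. So it suffices to give $e_a$ and $e_b$ different colours, which is always possible.
\end{proof}

\subsection{Existence of infinitesimally rigid placements}

\begin{theorem}[Infinitesimally rigid grid-like graphs]\label{t:grid}
Let $X=\ell^\infty$ and $\tau(x,y)=(-x,y)$, and let $\tau$ act in any way on $G$. The following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item $G$ has a well-positioned, infinitesimally rigid symmetric placement.
\item $G$ has two edge-disjoint invariant connected spanning subgraphs, such that no edge of the first joins two fixed vertices and no edge of the second joins a vertex to its mirror image.
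\end{enumerate}
\end{theorem}

\begin{proof}
$(i)\Rightarrow(ii)$ Take the red and the blue subgraph.

$(ii)\Rightarrow(i)$ If the action is free, the quotient of each subgraph is connected and unbalanced. It therefore contains a connected spanning subgraph with exactly one cycle, which is unbalanced. Apply Lemma~\ref{l:free} to the union of these two subgraphs.

If some vertex is fixed, take a spanning tree in each quotient. Regard their union as a scheme in which edges between fixed vertices are forced and all others are ordinary. Edges between fixed vertices are blue in any injective placement. So Lemma~\ref{l:scheme} gives a placement in which each colour contains a spanning tree of $G_0$. The preimage of such a tree is connected, because there is a fixed vertex.

In both cases a small perturbation makes the remaining edges well-positioned, and both colours are connected and spanning in $G$.
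\end{proof}

\section{Further remarks}

The restriction to the plane in Corollary~\ref{c:refl}(i) cannot be removed. Let $\tau$ change the sign of the first coordinate of $\bR^d$, where $d\geq3$ and the norm is $\ell^q$ with $1\le q\le\infty$. Let $G_0$ be obtained from $K_4$ by deleting one edge and replacing each of the other five by two edges with gains $I$ and $\tau$. A connected subgraph on $n$ vertices has $r=d(n-1)$ if it is balanced and $r=d(n-1)+1$ otherwise. So $E_0$ is sparse, and it is tight when $d=3$. However, the vectors of two parallel edges differ only in the first coordinate. Hence some non-trivial combination of their rows involves only first coordinates. There are five such combinations in a space of dimension four, so no placement is independent.

For groups containing a non-trivial rotation, we have treated only free actions and only symmetric flexes. Non-free actions of these groups, and their ordinary infinitesimal rigidity, are not settled here.

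\end{document}
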